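\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{subclaim}[theorem]{Subclaim}
\newcommand{\probe}{\textup{probe}}
\newcommand{\finish}{\textup{finish}}

\begin{document}

\title{Partially Dynamic Flow with Large Weights Needs Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study thresholded minimum-cost flow under edge insertions and thresholded maximum flow under edge deletions, which take $m^{1+o(1)}$ total time when the weights are polynomially bounded integers. Assuming the Hitting Set and All-Nodes $k$-Cycle hypotheses, respectively, we show that they need $m^{2-o(1)}$ time when the weights are arbitrary powers of two, and $m^{3/2-o(1)}$ time when the weights are fractions of $O(\log m)$ bits.
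\end{abstract}

\section{Introduction}

We study flows in a directed graph that only gains edges or only loses them. In \emph{incremental thresholded minimum-cost flow}, the input is a graph with capacities, costs and demands, together with a number $F$. After each edge insertion, the algorithm must say whether the demands can be routed at cost at most $F$. In \emph{decremental thresholded maximum flow}, it must say after each edge deletion whether the source can still send $F$ units to the sink. For polynomially bounded integer data, Chen, Kyng, Liu, Meierhans, and Probst Gutenberg~\cite{CKL24}, building on~\cite{BLS23}, solved the first problem in $m^{1+o(1)}$ total time. Van den Brand, Chen, Kyng, Liu, Meierhans, Probst Gutenberg, and Sachdeva~\cite{BCK24} obtained the same bound for the second, even with costs. Their methods also give almost-linear algorithms for partially dynamic cycle detection, strongly connected components, and approximate flows and matchings.

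Both algorithms are interior point methods, and their analyses depend on the bit length of the weights. For static flows, such a dependence can be removed at some cost in the exponent~\cite{Tar85,Orl93}, and Dadush, Orlin, Sidford, and V\'egh~\cite{DOSV25} recently used almost-linear solvers to speed up strongly polynomial algorithms. This raises the question of whether the two dynamic theorems extend to arbitrary weights. Existing lower bounds for partially dynamic flows and distances~\cite{Dah16,SVXY25,SW26} do not answer it, because they concern algorithms that report the exact optimum again and again. The answer to a thresholded problem changes only once. If the updates are known in advance, then binary search finds this moment with $O(\log m)$ static computations. To our knowledge, no lower bound of the form $m^{1+\Omega(1)}$ was known for either problem.

We answer the question in the negative, under two hypotheses from the literature that are stated in Section~\ref{sec:notation}. The proofs combine a way to \emph{keep a random query}, which turns rollback arguments into amortized lower bounds, with constructions in which a kept query uses up only one scale of the weights and a few vertices.

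\begin{theorem}\label{thm:inc}
Assume the Hitting Set hypothesis, and fix $\epsilon>0$ and $0<\alpha<1$. No algorithm for incremental thresholded minimum-cost flow has preprocessing time $O(m^{2-\epsilon})$ and total update time $O(m^{1+\alpha-\epsilon})$. This holds even if the graph is acyclic, there is a single source, all other demands are $0$ or $1$, no capacity is binding, and each cost is zero or a power of two that is at most $2^{m^\alpha}$.
\end{theorem}

\begin{theorem}\label{thm:dec}
Assume the All-Nodes $k$-Cycle hypothesis, and fix $\epsilon>0$ and $0<\alpha<1$. No algorithm for decremental thresholded maximum flow has preprocessing time $O(m^{2-\epsilon})$ and total update time $O(m^{1+\alpha-\epsilon})$. This holds even if the graph is acyclic and each capacity is a power of two that is at most $2^{m^\alpha}$.
\end{theorem}

Letting $\alpha$ tend to $1$ shows that both problems need $m^{2-o(1)}$ time when the weights are unrestricted. On the instances of Theorem~\ref{thm:inc}, the optimum can be computed from scratch in near-linear time. So for them the exponent $2$ is tight, while the offline problem takes near-linear time.

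Large numbers are not essential for hardness. It is enough to give up integrality.

\begin{theorem}\label{thm:frac}
Under the respective hypotheses, for every $\epsilon>0$, neither problem has an algorithm with preprocessing time $O(m^{2-\epsilon})$ and total update time $O(m^{3/2-\epsilon})$. This holds even if $F$ is a polynomially bounded integer and every weight is a ratio of two polynomially bounded integers.
\end{theorem}

For generalized flows, in which an edge multiplies its flow by a \emph{gain}, the quadratic bound holds with numbers of constant size.

\begin{theorem}\label{thm:gain}
Under the Hitting Set hypothesis, for every $\epsilon>0$, incremental thresholded minimum-cost generalized flow cannot be solved in total time $O(m^{2-\epsilon})$, even with costs and demands in $\{0,1\}$, gains in $\{1,2\}$, and $F=1$.
\end{theorem}

All of these bounds are conditional, and they say nothing about the static problems. Our incremental instances send many units of flow through one edge, so the special case of thresholded $s$-$t$ distance with large weights remains open.

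\subsection{Notation and Hypotheses}\label{sec:notation}

The parameter $m$ is an upper bound, known in advance, on the number of vertices plus the number of edges that are ever present. An instance has \emph{crossed} if its minimum cost is at most $F$ (in the incremental problem) or its maximum flow is less than $F$ (in the decremental problem). We write $\tilde O(\cdot)$ to hide polylogarithmic factors.

We work on a word RAM with $O(\log m)$-bit words. A power of two is given by its exponent, a fraction by its numerator and denominator, and $F$ in binary. Our reductions use the dynamic algorithm as a black box. Hence they also apply to algorithms that add and compare real weights at unit cost, provided that the hypotheses are assumed in that model.

The lower bounds hold for randomized algorithms against an oblivious adversary. We only require that, on each fixed update sequence, the time bounds hold in expectation and each answer is correct with probability at least $2/3$. Accordingly, we assume the following two hypotheses for bounded-error randomized algorithms.

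\begin{hypothesis}[Hitting Set~\cite{AVW16}]
There is no $\delta>0$ such that, for every $c\ge1$, the following can be decided in $O(n^{2-\delta})$ time: given lists $A$ and $B$ of $n$ subsets of a universe of size $c\log n$, does some $a\in A$ intersect every $b\in B$?
\end{hypothesis}

\begin{hypothesis}[All-Nodes $k$-Cycle~\cite{ADLV23}]
There is no $\delta>0$ such that, for every $k\ge3$, the following can be decided in $O(n^{2-\delta})$ time: given a directed graph with $n$ vertices and edges in total, whose vertices are partitioned into $V_1,\ldots,V_k$ and whose edges go from $V_i$ to $V_{i+1}$ (indices modulo $k$), does every vertex of $V_1$ lie on a $k$-cycle?
\end{hypothesis}

Both problems consist of at most $n$ \emph{queries}, each of which can be answered in near-linear time. Call $a\in A$ \emph{good} if it is disjoint from some $b\in B$, and call $v\in V_1$ \emph{good} if it lies on a $k$-cycle. The set $b$ or the cycle is a \emph{witness}. All other queries are \emph{bad}. In both problems, the task is to decide whether all queries are good.

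Finally, for an integer $R\ge1$, a \emph{ladder} is a sequence of positive numbers $\gamma_1,\ldots,\gamma_{R+1}$ with $\gamma_t\ge n\gamma_{t+1}$ for all $t\le R$. We assume throughout that $n$ is sufficiently large.

\subsection{Reviewing the Rollback Argument of \cite{AV14}}

Abboud and Vassilevska Williams~\cite{AV14} prove lower bounds for partially dynamic problems as follows. They build a graph once. For each query, they perform a few updates that encode it, read off the answer, and then \emph{roll back}: every memory cell that the algorithm overwrote is restored from a log. Rolling back takes time proportional to the time spent on the updates, so a fast worst-case update time would answer all queries quickly.

As noted in~\cite{Dah16,AD16}, this gives no bound on amortized time. An algorithm may put off an expensive computation until the first update, and rollback then makes it pay for that computation once per query. The amortized bounds of~\cite{Dah16} avoid rollback by keeping the updates of all queries in the graph. For a thresholded problem, such a reduction would also apply to offline algorithms, so it could not prove more than the static complexity.

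\subsection{Technical Overview}

\paragraph{Keeping a Random Query.} Split the queries into $R$ groups, and spend one round on each group. In a round, we try every query of the group and roll it back. We then pick one query of the group at random and apply its updates permanently. The permanent updates form an ordinary update sequence, so they take total time at most some bound $T$. An online algorithm cannot tell whether the updates it is processing will be kept. Therefore, the trials take expected time about $Tn/R$. This averaging is in the spirit of Clarkson's sampling arguments~\cite{Cla95} and of backwards analysis~\cite{Sei93}. It fails for offline algorithms, as it must.

\paragraph{Scales and Witnesses.} After a query is kept, we must repair the graph for the next round without undoing any update. Since only $R$ queries are kept, we can afford to find their witnesses by brute force. We arrange that in round $t$, the threshold is crossed unless some witness contributes about $\gamma_t$ to the objective. To repair the graph, we \emph{retire} one witness, which from then on contributes exactly $\gamma_t$ and takes no further part. The next round runs at the much smaller scale $\gamma_{t+1}$. Queries that have a witness involving retired vertices are recognized directly. Altogether, the static problem is solved in time $\tilde O(Tn/R+Rn)$, so $T$ must be about $Rn$.

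\paragraph{Short Weights.} The weights are only needed to produce a ladder. Powers of two do this with one edge per scale. A sum of $t$ fractions with distinct prime denominators can be within $n^{-t}$ of an integer, so short fractions do it with $O(R^2)$ edges in total, which allows $R=\sqrt n$. A path of edges with gain $2$ does it with $O(R\log n)$ edges.

\section{Amortized Bounds from Rollback}\label{sec:keep}

This section applies to any dynamic problem in which the algorithm reports, after each update, whether the instance has crossed.

Let the queries be partitioned into nonempty groups $Q_1,\ldots,Q_R$ of size at most $q$. A \emph{history} of length $t-1$ is a tuple $\eta=(a_1,\ldots,a_{t-1})$ of good queries with $a_j\in Q_j$.

\begin{definition}
A \emph{schedule} with $R$ rounds and width $q$ consists of an initial instance and the following lists of updates. For each $t\le R$, each history $\eta$ of length $t-1$ and each $a\in Q_t$, there is a list $\probe(\eta,a)$, and if $a$ is good, there is also a list $\finish(\eta,a)$. Let $G_\eta$ be the initial instance when $\eta$ is empty, and obtain $G_{(\eta,a)}$ from $G_\eta$ by applying $\probe(\eta,a)$ and then $\finish(\eta,a)$. For all such $\eta$ and $a$, we require:
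\begin{enumerate}[label=\textup{(I\arabic*)}]
\item $G_\eta$ has not crossed.
\item After applying $\probe(\eta,a)$ to $G_\eta$, the instance has crossed if and only if $a$ is bad.
\end{enumerate}
The schedule has \emph{overhead} $Z$ if a procedure with total running time $Z$ can build the initial instance and then, in each round, list the probes of all queries in the current group, receive one of these queries, decide whether it is good, and if so list its finish.
\end{definition}

By (I1) and (I2), a query with an empty probe is good. When we state overheads, we leave out the time to write down the weights, which is $\tilde O(n)$ in all of our applications.

\begin{theorem}\label{thm:keep}
Consider a schedule with $R$ rounds, width $q$ and overhead $Z$. Suppose that a dynamic algorithm has expected preprocessing time at most $P$ and expected total update time at most $T$ on every update sequence of the schedule. Then we can decide whether all queries are good, with probability at least $9/10$, in expected time $O((P+qT+Z)\log(2qR))$.
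\end{theorem}

\begin{proof}
Run $O(\log(2qR))$ independent copies of the algorithm and take the majority answer. Call the result $\mathcal A$. On any fixed sequence, each answer of $\mathcal A$ is wrong with probability at most $1/(10qR)$, and its expected total update time is at most $T'=O(T\log(2qR))$.

Initialize $\mathcal A$ on the initial instance, and let $\eta$ be the empty history. For $t=1,\ldots,R$, do the following.
\begin{enumerate}
\item For each $a\in Q_t$ with a nonempty probe, run a \emph{trial}: feed $\probe(\eta,a)$ to $\mathcal A$, record its last answer, and roll back.
\item Choose $a_t\in Q_t$ uniformly at random, and feed $\probe(\eta,a_t)$ to $\mathcal A$ without rolling back.
\item Decide whether $a_t$ is good, using the procedure of the schedule. If it is bad, then stop and report a bad query. Otherwise, feed $\finish(\eta,a_t)$ to $\mathcal A$ and append $a_t$ to $\eta$.
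\end{enumerate}
After round $R$, report a bad query if and only if some trial ended with the answer ``crossed.''

The histories that are reached depend only on the random choices $a_1,a_2,\ldots$, and these are independent of the random bits of $\mathcal A$. Conditioned on these choices, each trial is therefore a run of $\mathcal A$ on a fixed sequence. There are at most $qR$ trials, so all recorded answers are correct with probability at least $9/10$. In that event the output is correct, by (I1) and (I2).

\begin{subclaim}
The expected time that $\mathcal A$ spends on trials is at most $qT'$.
\end{subclaim}
\begin{proof}
For a history $\eta$ of length less than $R$, let $p(\eta)$ be the probability that it is reached, and let $Q(\eta)$ be the group of the next round. For $a\in Q(\eta)$, run $\mathcal A$ on the fixed sequence that leads to $G_\eta$, followed by $\probe(\eta,a)$, and let $c(\eta,a)$ be the expected time spent on this probe.

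Trials leave no trace in the memory of $\mathcal A$. Hence, conditioned on reaching $\eta$, the trial of $a$ takes expected time $c(\eta,a)$, and so does step 2 if $a$ is chosen. The updates of steps 2 and 3 form a single sequence that is independent of the random bits of $\mathcal A$, so they take expected time at most $T'$. Counting only step 2 gives
\[
T'\ \ge\ \sum_\eta p(\eta)\,\frac1{|Q(\eta)|}\sum_{a\in Q(\eta)}c(\eta,a)\ \ge\ \frac1q\sum_\eta p(\eta)\sum_{a\in Q(\eta)}c(\eta,a).
\]
The last double sum is the expected time of the trials.
\end{proof}

Rolling back increases the time of the trials by a constant factor. Adding the preprocessing, the permanent updates and the overhead proves the theorem.
\end{proof}

By Markov's inequality, stopping the procedure after ten times its expected running time gives a worst-case time bound and error at most $1/5$. We use this without further comment.

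\section{Incremental Minimum-Cost Flow}\label{sec:inc}

Fix a Hitting Set instance $(A,B)$ with $|A|=|B|=n$ over the universe $\{1,\ldots,d\}$, and let $h=\lceil\log_2n\rceil$.

\begin{theorem}\label{thm:inc-schedule}
For every $1\le R<n$ and every ladder, there is a schedule for incremental thresholded minimum-cost flow with query set $A$, $R$ rounds and width $\lceil n/R\rceil$, such that:
\begin{enumerate}
\item There are $O(nd+Rdh)$ vertices and edges, and the overhead is $O(Rnd)$.
\item The graph is always acyclic. A source $s$ supplies $n$ vertices of demand $1$, and all capacities are $n$.
\item The edges leaving $s$ are $(s,z_1),\ldots,(s,z_{R+1})$. They are present from the start and have costs $\gamma_1,\ldots,\gamma_{R+1}$. All other edges have cost zero, and no other edge enters any $z_t$.
\item The threshold is $F=\gamma_1+\cdots+\gamma_R$.
\end{enumerate}
\end{theorem}

We derive Theorem~\ref{thm:inc} first and construct the schedule afterwards.

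\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Suppose that such an algorithm exists, and let $d=c\log n$. Take $R=\lfloor n^\alpha/h\rfloor$ and $\gamma_t=2^{h(R+1-t)}$. This is a ladder, since $2^h\ge n$. The instances of Theorem~\ref{thm:inc-schedule} have $n\le m\le\tilde O(n)$, and their largest cost is $2^{hR}\le2^{m^\alpha}$. By Theorem~\ref{thm:keep}, we solve Hitting Set in time
\[
\tilde O\big(n^{2-\epsilon}+n^{1-\alpha}\cdot n^{1+\alpha-\epsilon}+n^{1+\alpha}\big)=\tilde O\big(n^{2-\min\{\epsilon,\,1-\alpha\}}\big).
\]
The exponent does not depend on $c$, which contradicts the hypothesis.
\end{proof}

\subsection{The Schedule}

Split $A$ into $R$ groups whose sizes differ by at most one. We treat the members $b_1,\ldots,b_n$ of $B$ as distinct vertices. Let $B_0=B$, and let $B_i=\{b\in B:i\in b\}$ for $1\le i\le d$. As in~\cite{AVW16}, each element $i$ of the universe will be represented by a vertex that reaches the sets containing it. We need to remove sets from its reach without deleting edges.

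A \emph{selector} for $X\subseteq B$ is a complete binary tree of depth $h$, directed away from its root, whose $j$-th leaf has an edge to $b_j$ exactly when $b_j\in X$. Its root reaches exactly the vertices $X$ in $B$. From a selector for $X$, we obtain one for $X\setminus\{b_j\}$ by path copying~\cite{DSST89}. That is, we make a new copy of the path from the root to the $j$-th leaf, give each new internal vertex an edge to its old child off the path, and give the new leaf no outgoing edge. This takes $h+1$ new vertices and $2h$ insertions. Every inserted edge leaves a new vertex, so the old selector is unchanged. Vertices are present from the start and remain isolated until they are used.

At the start of round $t$, we will have retired distinct sets $w_1,\ldots,w_{t-1}\in B$. Let $U_t=B\setminus\{w_1,\ldots,w_{t-1}\}$. For each $0\le i\le d$, we will have a selector for $B_i\cap U_t$, with root $r_{i,t}$. A query $a\in Q_t$ is \emph{settled} if it is disjoint from a retired set. Settled queries are good.

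\paragraph{Step 0: The Initial Instance.} Give each $b\in B$ demand $1$. Add the edges $(s,z_t)$ for $1\le t\le R+1$, selectors for $B_0,\ldots,B_d$, and the edge $(z_1,r_{0,1})$.

\paragraph{Step 1: The Probe.} If $a\in Q_t$ is settled, then its probe is empty. Otherwise, insert the edge $(z_{t+1},r_{i,t})$ for each $i\in a$.

\paragraph{Step 2: The Finish.} Let $a\in Q_t$ be good. If $a$ is settled, let $w_t$ be the first set in $U_t$. Otherwise, all witnesses of $a$ lie in $U_t$, and we let $w_t$ be the first one. Retire $w_t$, build the selectors with roots $r_{i,t+1}$ by path copying, and insert the edge $(z_{t+1},r_{0,t+1})$.

\subsection{Properties of the Schedule}

\begin{lemma}\label{lem:reach}
Let $\eta$ be a history of length $t-1$, where $1\le t\le R+1$. In $G_\eta$, the set of vertices of $B$ reachable from $z_j$ is $U_j$ if $j\le t$, and is empty if $j>t$. If $t\le R$ and $a\in Q_t$ is not settled, then the probe of $a$ changes only the set for $z_{t+1}$, which becomes $\{b\in U_t:b\cap a\ne\emptyset\}$.
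\end{lemma}
\begin{proof}
We use induction on $t$. The initial instance has the stated form. Each edge inserted in round $t$ leaves either $z_{t+1}$ or a new selector vertex, and none of these is reachable from $z_j$ for $j\ne t+1$. So only the set for $z_{t+1}$ changes in this round.

A nonempty probe makes this set equal to $\bigcup_{i\in a}(B_i\cap U_t)$, as claimed. If $a$ is good, then this union misses $w_t$, so it is contained in $U_{t+1}$. The last edge of the finish then makes the set exactly $U_{t+1}$. The same is true if the probe was empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc-schedule}]
The graph is acyclic, because every edge goes forward in the order given by $s$, then the vertices $z_j$, then the selector vertices by depth, and then $B$. The capacities are never binding, so the minimum cost is the sum of the distances from $s$ to the vertices of $B$. The distance to $b$ is the smallest $\gamma_j$ such that $z_j$ reaches $b$.

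Let $\eta$ have length $t-1$, where $1\le t\le R+1$. By Lemma~\ref{lem:reach}, in $G_\eta$ the distance to $w_j$ is $\gamma_j$, and the distance to each vertex of $U_t$ is $\gamma_t$. Since $n>R$ and the ladder is decreasing, the minimum cost is
\begin{equation}\label{eq:cost}
\sum_{j<t}\gamma_j+(n-t+1)\gamma_t\ >\ \sum_{j<t}\gamma_j+(R-t+1)\gamma_t\ \ge\ F.
\end{equation}
This proves (I1).

Now let $t\le R$ and $a\in Q_t$. If $a$ is good, then the graph after its probe is a subgraph of $G_{(\eta,a)}$, so its minimum cost exceeds $F$ by~\eqref{eq:cost}. If $a$ is bad, then it is not settled and it meets every set in $U_t$. By Lemma~\ref{lem:reach}, the minimum cost after its probe is
\[
\sum_{j<t}\gamma_j+(n-t+1)\gamma_{t+1}\ \le\ \sum_{j\le t}\gamma_j\ \le\ F,
\]
where we used $n\gamma_{t+1}\le\gamma_t$. This proves (I2).

The initial instance has size $O(nd)$, and each round adds $O(dh)$ vertices and edges. Testing whether a query is settled takes $O(Rd)$ time, for a total of $O(Rnd)$. Classifying the chosen query and finding $w_t$ takes $O(nd)$ time per round. Hence the overhead is $O(Rnd)$.
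\end{proof}

\section{Decremental Maximum Flow}\label{sec:dec}

Fix an All-Nodes $k$-Cycle instance with $n$ vertices and edges in total.

\begin{theorem}\label{thm:dec-schedule}
For every $1\le R\le|V_1|$, every ladder and every $C\ge\gamma_1$, there is a schedule for decremental thresholded maximum flow with query set $V_1$, $R$ rounds and width at most $\lceil n/R\rceil$, such that:
\begin{enumerate}
\item The graph is acyclic with $O(n)$ vertices and edges, and the overhead is $O(kRn+n\log n)$.
\item The edges leaving the source $s$ are $(s,\sigma_t)$, and the edges entering the sink $s'$ are $(\tau_t,s')$, for $1\le t\le R$. Both have capacity $\gamma_t$, and neither is ever deleted. All other edges have capacity $C$.
\item The threshold is $F=\gamma_1+\cdots+\gamma_R$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Take $R$ and the ladder from the proof of Theorem~\ref{thm:inc}, and let $C=\gamma_1$. If $|V_1|<R$, then one graph search per query solves the instance in $O(Rn)$ time. Otherwise, we apply Theorems~\ref{thm:dec-schedule} and~\ref{thm:keep} with $n\le m\le O(n)$. For every fixed $k$, the running time is again $\tilde O(n^{2-\min\{\epsilon,\,1-\alpha\}})$, which contradicts the hypothesis.
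\end{proof}

\subsection{The Schedule}

Split $V_1$ into $R$ groups whose sizes differ by at most one. Obtain an acyclic graph $D$ from the input by splitting each $v\in V_1$ into a vertex $x_v$ that takes its outgoing edges and a vertex $y_v$ that takes its incoming edges. Then $v$ is good if and only if $x_v$ reaches $y_v$ in $D$. Every such path has $k-1$ internal vertices, all in $V_2\cup\cdots\cup V_k$.

In round $t$, we will reserve a path $P_t$ from $\sigma_t$ to $\tau_t$. The vertices of $V_2\cup\cdots\cup V_k$ on reserved paths are \emph{retired}. A query $v$ is \emph{settled} if some path from $x_v$ to $y_v$ in the original graph $D$ contains a retired vertex. Again, settled queries are good.

\paragraph{Step 0: The Initial Instance.} Start with $D$. For each $t\le R$, add a binary tree directed away from $\sigma_t$ whose leaves are $\{x_v:v\in Q_t\}$, and a binary tree directed toward $\tau_t$ whose leaves are $\{y_v:v\in Q_t\}$. Each tree has depth $O(\log n)$ and $O(|Q_t|)$ vertices. As in~\cite{AV14}, the trees let us single out one query with $O(\log n)$ deletions. Also add the \emph{bypass} edge $(\sigma_t,\tau_t)$. All edges so far are called \emph{inner} edges. Finally, add the edges $(s,\sigma_t)$ and $(\tau_t,s')$.

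\paragraph{Step 1: The Probe.} If $v\in Q_t$ is settled, then its probe is empty. Otherwise, let $L$ be the tree path from $\sigma_t$ to $x_v$, and let $L'$ be the tree path from $y_v$ to $\tau_t$. Delete the bypass $(\sigma_t,\tau_t)$ and every tree edge that has an endpoint on $L$ or $L'$ but does not belong to either path.

\paragraph{Step 2: The Finish.} Let $v\in Q_t$ be good. If $v$ is settled, let $P_t$ be the bypass. Otherwise, let $P_t$ consist of $L$, a path from $x_v$ to $y_v$ in $D$, and $L'$. Delete every remaining inner edge that has an endpoint on $P_t$ but does not belong to $P_t$.

\subsection{Properties of the Schedule}

\begin{lemma}\label{lem:isolated}
Let $\eta$ be a history of length $t-1$. The paths $P_1,\ldots,P_{t-1}$ are vertex-disjoint. The inner edges of $G_\eta$ are exactly the edges of these paths and the original inner edges that have no endpoint on these paths.
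\end{lemma}
\begin{proof}
We use induction on $t$, the case $t=1$ being trivial. A reserved path $P_j$ consists of vertices of the two trees of group $j$ and retired vertices. So at the start of round $t$, the trees and the bypass of group $t$ avoid all earlier paths and are intact.

If the query $v$ of round $t$ is not settled, then no path from $x_v$ to $y_v$ in $D$ contains a retired vertex. So whether or not $v$ is settled, $P_t$ avoids all earlier paths, and its edges are present. Every edge deleted by the probe has an endpoint on $P_t$ and does not belong to $P_t$. The finish deletes all other inner edges of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec-schedule}]
A flow of value $F$ must saturate all edges at $s$ and $s'$. Hence one exists if and only if the inner edges can route a supply of $\gamma_j$ at each $\sigma_j$ to a demand of $\gamma_j$ at each $\tau_j$, as a single commodity.

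Let $\eta$ have length $t-1$, where $t\le R$. In $G_\eta$, we can send $\gamma_j$ along $P_j$ for $j<t$, and along the bypass for $j\ge t$. These routes are vertex-disjoint and have capacity $C\ge\gamma_j$. This proves (I1), and also (I2) for settled queries. If $v\in Q_t$ is good and not settled, then after its probe we can replace the bypass of group $t$ by the path $P_t$ of Step 2. So the instance has not crossed.

Suppose that $v\in Q_t$ is bad. After its probe, let $X$ be the set of vertices reachable from $\sigma_t$ along inner edges. By Lemma~\ref{lem:isolated}, $X$ contains no $\tau_j$ with $j<t$. It does not contain $\tau_t$ either. Indeed, a path from $\sigma_t$ to $\tau_t$ would have to start with $L$ and end with $L'$. In between, it would go from $x_v$ to $y_v$ within $D$, since a path that leaves $D$ cannot return to it.

No inner edge leaves $X$. The supply in $X$ is at least $\gamma_t$, whereas the demand in $X$ is at most $\sum_{t<j\le R}\gamma_j<\gamma_t$. So the instance has crossed, which completes the proof of (I2).

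The size bound is immediate from Step 0. To recognize settled queries, we search forward and backward in the original graph $D$ from each newly retired vertex $w$. We mark every $u\in V_1$ such that $x_u$ reaches $w$ and $w$ reaches $y_u$. This takes $O(kn)$ time per round. One more search classifies the chosen query and finds $P_t$. Each probe has $O(\log n)$ edges, and the finishes have $O(n)$ edges in total. Hence the overhead is $O(kRn+n\log n)$.
\end{proof}

\section{Short Weights}\label{sec:short}

We now replace the weights $\gamma_t$ by small subgraphs. These are part of the initial instance and are never updated.

\subsection{Fractions}

Sums of short fractions can be exponentially close to one another, which is the difficulty that Karczmarz, Nadara, and Soko{\l}owski~\cite{KNS24} address for static shortest paths. We use this fact in the following form. Call a positive fraction \emph{short} if its numerator and denominator are at most $2n$.

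\begin{lemma}\label{lem:fractions}
Let $R=\lfloor\sqrt n\rfloor$ and $K=R+1$. There are a ladder with $\gamma_1<1$, an integer $0\le K'\le R^2$, and lists $\Lambda_0,\Lambda_1,\ldots,\Lambda_{R+1}$ of short fractions, of total length $O(n)$, such that
\[
\sum_{\lambda\in\Lambda_t}\lambda=K+\gamma_t\quad(1\le t\le R+1),
\qquad
\sum_{\lambda\in\Lambda_0}\lambda=K'-\sum_{t=1}^R\gamma_t .
\]
The lists and $K'$ can be computed in $\tilde O(n)$ time.
\end{lemma}
\begin{proof}
By Chebyshev's bounds, the interval $(n,2n]$ contains $\Omega(n/\log n)$ primes. Use a sieve to find $R+1$ of them, $p_1,\ldots,p_{R+1}$. Let $\Pi_t=p_1\cdots p_t$ and $\gamma_t=1/\Pi_t$. This is a ladder.

For $j\le t$, let $e_{t,j}\in\{1,\ldots,p_j-1\}$ be the inverse of $\Pi_t/p_j$ modulo $p_j$. The integer $\sum_{j\le t}e_{t,j}\Pi_t/p_j$ is congruent to $1$ modulo each of $p_1,\ldots,p_t$, and hence modulo $\Pi_t$. Dividing by $\Pi_t$ gives
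\[
\sum_{j=1}^t\frac{e_{t,j}}{p_j}=\ell_t+\gamma_t
\]
for an integer $0\le\ell_t<t$. Let $\Lambda_t$ consist of these $t$ fractions and the positive integer $K-\ell_t$. Let $\Lambda_0$ consist of the fractions $1-e_{t,j}/p_j$ for $1\le j\le t\le R$. Both identities then hold, with $K'=R(R+1)/2-\sum_{t\le R}\ell_t$.

For $j\le t$, we have $e_{t+1,j}\equiv e_{t,j}\,p_{t+1}^{-1}\pmod{p_j}$, and $e_{t+1,t+1}$ takes $O(t)$ modular operations to compute. Since $0<\gamma_t<1/4$, we find $\ell_t$ by evaluating the sum to $O(\log n)$ bits and rounding. The total time is $\tilde O(n+R^2)=\tilde O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
We use the ladder and the lists of Lemma~\ref{lem:fractions}.

In the schedule of Theorem~\ref{thm:inc-schedule}, replace each edge $(s,z_t)$ by a path whose costs are the entries of $\Lambda_t$. This adds $K$ to the distance of every vertex in $B$. Also add a path from $s$ to a new vertex of demand $1$, whose costs are the entries of $\Lambda_0$. Raise the supply and the capacities to $n+1$. At all times, the minimum cost exceeds its old value by exactly $nK+K'-F$. So (I1) and (I2) hold with the integer threshold $nK+K'$.

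In the schedule of Theorem~\ref{thm:dec-schedule}, take $C=1$. Replace each of the edges $(s,\sigma_t)$ and $(\tau_t,s')$ by parallel edges whose capacities are the entries of $\Lambda_t$. Add edges $(\sigma_t,s')$ and $(s,\tau_t)$ of capacity $K$. Finally, add parallel edges from $s$ to $s'$ whose capacities are the entries of $\Lambda_0$. (Parallel edges may be subdivided.) The total capacity leaving $s$ and the total capacity entering $s'$ both equal the integer $2RK+K'$, which we take as the threshold. A flow of this value saturates all edges at $s$ and $s'$. What remains for the inner edges is a supply of $\gamma_t$ at each $\sigma_t$ and a demand of $\gamma_t$ at each $\tau_t$, exactly as before. So (I1) and (I2) hold.

In both cases, $n\le m\le\tilde O(n)$, the width is $O(\sqrt n)$, and the overhead is $\tilde O(n^{3/2})$. As before, an instance with $|V_1|<R$ is solved directly. Given an algorithm with the stated bounds, Theorem~\ref{thm:keep} solves the static problem in time
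\[
\tilde O\big(n^{2-\epsilon}+\sqrt n\cdot n^{3/2-\epsilon}+n^{3/2}\big),
\]
which contradicts the corresponding hypothesis.
\end{proof}

\subsection{Gains}

In the generalized problem, $f$ units that enter an edge of gain $g$ leave it as $gf$ units, and the cost of the edge is charged on $f$. Our instances are acyclic and uncapacitated, and the source has unlimited supply. The minimum cost is then the sum, over all units of demand, of the lowest price at which a single path can deliver that unit.

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
We may assume $\epsilon<1$. Take $R=\lfloor n^{1-\epsilon/2}\rfloor$ and $\gamma_t=2^{-ht}$ in Theorem~\ref{thm:inc-schedule}, and give all edges gain $1$. Replace the edges $(s,z_t)$ by a single path $s,u_0,u_1,\ldots,u_{h(R+1)}$, where $u_{ht}=z_t$ for $1\le t\le R+1$. Its first edge has cost $1$ and gain $1$, and its other edges have cost $0$ and gain $2$.

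One unit at $u_j$ has price $2^{-j}$. So a path to $b\in B$ that leaves the new path at $z_t$ delivers one unit at price $\gamma_t$. The price of each $b$ is thus equal to its distance in the original schedule.

Place an extra unit of demand at $u_{hR}$, and at each $u_j$ such that $1\le j\le hR$ and $h$ does not divide $j$. These demands add
\[
2^{-hR}+\sum_{j=1}^{hR}2^{-j}-\sum_{t=1}^R2^{-ht}=1-F
\]
to the minimum cost at all times. Hence (I1) and (I2) hold with threshold $1$. We still have $m=\tilde O(n)$. If the total time were $O(m^{2-\epsilon})$, then Theorem~\ref{thm:keep} would solve Hitting Set in time $\tilde O(n^{\epsilon/2}\cdot n^{2-\epsilon}+Rn)=\tilde O(n^{2-\epsilon/2})$.
\end{proof}

\end{document}
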